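\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\spnewtheorem{thm}[theorem]{Theorem}{\bfseries}{\slshape}
\spnewtheorem{dfn}[theorem]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{lem}[theorem]{Lemma}{\bfseries}{\slshape}
\spnewtheorem{exam}[theorem]{Example}{\bfseries}{\rmfamily}

\newcommand{\eq}{\approx}
\newcommand{\noteq}{\not\approx}
\newcommand{\mgu}{\mathrm{mgu}}
\newcommand{\vars}{\mathrm{vars}}
\newcommand{\fpos}{\mathrm{fpos}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\nm}{\mathrm{nm}}
\newcommand{\mul}{\mathrm{mul}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\ngt}{\mathrel{{\succ}\!\!\!{\succ}}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{On the Completeness of Eager Variable Elimination in the Relaxed Paramodulation Calculus}
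\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Eager Variable Elimination in Relaxed Paramodulation}
\institute{}
\maketitle

\begin{abstract}
Goal-directed calculi for equality, such as lazy paramodulation and its refinement, relaxed paramodulation, postpone unification by turning it into new subgoals. Many of these subgoals have the form $x \noteq t$ with $x \notin \vars(t)$, and one would like to remove them at once by substituting $t$ for $x$. Gallier and Snyder asked in 1989 whether such \emph{eager variable elimination} preserves completeness. Morawska gave a positive answer for unconditional equational theories and for calculi without the top unification restriction of relaxed paramodulation. We settle the question for relaxed paramodulation, and for all of clausal first-order logic with equality. For Horn theories, the eager calculus computes a complete set of solutions under every selection rule. For arbitrary clauses, it is refutationally complete with the set-of-support strategy, even if derivations must be linear. Both results hold for every order of eliminations. The proofs adapt the idea behind Waldmann's closure ordering for destructive equality resolution.
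\end{abstract}

\section{Introduction}
\label{sect:intro}

Ordinary paramodulation becomes incomplete if one imposes the set-of-support strategy and also forbids inferences into variables. The usual remedy is to postpone unification. \emph{Lazy paramodulation} (Gallier and Snyder~\cite{GallierSnyder1989}) applies an equation $l \eq r$ to a subterm $u$ and adds subgoals that require $u$ to be equal to $l$. \emph{Relaxed paramodulation} (Dougherty and Johann~\cite{DoughertyJohann1992}) permits this only if $u$ and $l$ \emph{top-unify}, that is, have no clash of function symbols. Both rules yield complete unification procedures for every equational theory. Snyder and Lynch~\cite{SnyderLynch1991} showed that a rule of this kind makes the set-of-support strategy complete for arbitrary clauses, and Paskevich~\cite{Paskevich2008} obtained a complete connection tableau calculus with lazy paramodulation.

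The price of laziness is a large number of clauses $x \noteq t \lor C$ with $x \notin \vars(t)$. Such a clause is equivalent to $C\{x \mapsto t\}$. Nevertheless, the completeness proofs do not allow us to replace it, since they may need to paramodulate into $t$ first. Whether one may always perform the replacement, without backtracking, is known as the \emph{eager variable elimination problem}. It goes back to Gallier and Snyder~\cite{GallierSnyder1989}; see (Baader and Snyder~\cite{BaaderSnyder2001}) for background.

The strongest previous result is due to Morawska~\cite{Morawska2003,Morawska2007}. She proved that eager variable elimination is complete, independently of the selection rule, in goal-directed calculi for unification modulo unconditional equations. Her calculi do not impose top unification. For lazy narrowing, a restricted form of eager elimination is complete for left-linear confluent rewrite systems (Middeldorp et al.~\cite{MiddeldorpOkui1998,MiddeldorpOkuiIda1996}). To our knowledge, the problem has remained open for relaxed paramodulation, even with unconditional equations, and for goal-directed paramodulation with Horn clauses or general clauses.

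In this paper we show that eager variable elimination is complete in all these cases. For Horn theories we obtain completeness of the computed answers under every selection rule (Thm.~\ref{thm:horn}). For arbitrary clauses we obtain linear refutations that start in the set of support (Thm.~\ref{thm:general}).

The main idea comes from saturation theorem proving, where the same operation is called destructive equality resolution. Waldmann~\cite{Waldmann2024} justifies it in variants of the Superposition Calculus by measuring a clause instance by the rewrite steps that normalize it, counting the steps in identical subterms only once. We carry this idea over to the goal-directed setting.

\section{Preliminaries}
\label{sect:prelim}

\subsubsection{Basic Notions.}

Our notation for terms, rewriting, and multiset orderings follows (Baader and Nipkow~\cite{BaaderNipkow1998}). The signature is countable and contains a constant, and equality is the only predicate. The set of non-variable positions of a term $t$ is written $\fpos(t)$. Substitutions are applied and composed from left to right. Most general unifiers are taken to be idempotent, so $\sigma\theta = \theta$ whenever $\sigma$ is a most general unifier and $\theta$ a unifier of the same problem.

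Clauses are finite multisets of literals $s \eq t$ and $s \noteq t$, whose sides are unordered. A clause is \emph{positive} if it has no negative literal, a \emph{goal} if it has no positive literal, and \emph{definite} if it has exactly one positive literal. If $J$ is a set of ground equations, a \emph{$J$-clause} is a clause all of whose literals belong to $J$. The only $\emptyset$-clause is the empty clause $\bot$. A \emph{rule} $u \to v$ is an ordered pair of ground terms.

\subsubsection{The Relaxed Paramodulation Calculus.}

Two terms $u$ and $l$ \emph{top-unify} if they have the same function symbol at every position in $\fpos(u) \cap \fpos(l)$. A \emph{decomposition} of $u \noteq l$ is a clause obtained from this literal by zero or more replacements of a literal $f(s_1,\dots,s_n) \noteq f(t_1,\dots,t_n)$ by $s_1 \noteq t_1 \lor \dots \lor s_n \noteq t_n$. For every top-unifiable pair we fix an arbitrary decomposition $\dec(u,l)$. The calculus has three inference rules.

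\medskip
\noindent\begin{tabular}{@{}p{15em}@{\quad}l@{}}
\textsc{Relaxed Paramodulation:} &
$\displaystyle\frac{D' \lor l \eq r \qquad C' \lor L[u]}{D' \lor C' \lor L[r] \lor \dec(u,l)}$
\end{tabular}
\begin{itemize}\item[]
where $u$ is not a variable and $u$ and $l$ top-unify.
\end{itemize}

\noindent\begin{tabular}{@{}p{15em}@{\quad}l@{}}
\textsc{Equality Resolution:} &
$\displaystyle\frac{C' \lor s \noteq t}{C'\sigma}$
\end{tabular}
\begin{itemize}\item[]
where $\sigma = \mgu(s {\doteq} t)$.
\end{itemize}

\noindent\begin{tabular}{@{}p{15em}@{\quad}l@{}}
\textsc{Factoring:} &
$\displaystyle\frac{C' \lor s \eq t \lor s' \eq t'}{(C' \lor s \eq t)\sigma}$
\end{tabular}
\begin{itemize}\item[]
where the premise is positive and $\sigma = \mgu(s {\doteq} s', t {\doteq} t')$.
\end{itemize}

A paramodulation inference replaces a single occurrence of $u$. If $\dec$ decomposes as far as possible, we get the rule of Dougherty and Johann. If it decomposes only at the top, we get a restriction of the rule of Gallier and Snyder.

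\subsubsection{Eager Derivations.}

A literal $x \noteq t$ with $x \notin \vars(t)$ is \emph{eliminable}. An \emph{elimination step} replaces a clause $x \noteq t \lor C$ with such a literal by $C\{x \mapsto t\}$. A clause without eliminable literals is \emph{reduced}. Since each elimination step removes a literal, every sequence of such steps is finite.

A \emph{derivation over} a clause set $N$ is a sequence $\Pi = C_0,\dots,C_n$ in which each $C_{i+1}$ is obtained from $C_i$ by an elimination step or by an inference. In a paramodulation inference, $C_i$ may be either premise. The other premise must be a variant, with fresh variables, of a clause in $N$ or of a positive clause among $C_0,\dots,C_i$. Thus all derivations are linear. We write $\av(\Pi)$ for the set of \emph{available} clauses, which consists of $N$ and the positive clauses of~$\Pi$.

An \emph{elimination strategy} assigns an applicable elimination step to every derivation whose last clause is not reduced. A derivation is \emph{eager} if every step taken from a non-reduced clause is the one prescribed by the strategy. We fix an arbitrary elimination strategy for the rest of the paper. Positive clauses are reduced, and the clauses of $N$ may be replaced by equivalent reduced ones in advance. If this is done, an eager derivation never uses a non-reduced clause as a premise of an inference.

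\section{Incompleteness of Stricter Variants}
\label{sect:incompl}

Two elementary examples delimit what can be proved. The first one, which is standard, shows that eager elimination is not the same as immediate unification of $u$ and $l$.

\begin{exam}
Let $N = \{b \eq c,\ f(b,c) \eq g(b,c)\}$ and consider the goal $f(x,x) \noteq g(x,x)$. It contradicts $N$, but its sides are not unifiable, and neither side unifies with a side of an equation in $N$. So ordinary paramodulation at non-variable positions cannot start from the goal. \textsc{Relaxed Paramodulation} with full decomposition yields
\[ g(b,c) \noteq g(x,x) \lor x \noteq b \lor x \noteq c. \]
Eliminating $x \noteq b$ gives $g(b,c) \noteq g(b,b) \lor b \noteq c$, which is refuted using $b \eq c$.
\end{exam}

The second example concerns the basic restriction (Bachmair et al.~\cite{BachmairGanzingerLynchSnyder1995}), which forbids paramodulation into terms that were introduced by substitution.

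\begin{exam}
Let $N = \{b \eq c\}$. Eager elimination turns the goal $x \noteq b \lor y \noteq c \lor f(x) \noteq f(y)$ into $f(b) \noteq f(c)$. Both constants now stem from substitutions, so the basic restriction leaves no inference.
\end{exam}

A completeness proof must therefore account for inferences into the copies of $t$ that an elimination step creates.

\section{Completeness, Part I: The Horn Case}
\label{sect:horn}

\subsection{The Idea}

Given a solution $\theta$ of a goal, we would like to record the rewrite steps that verify it and to carry them out one by one using paramodulation. The difficulty is that elimination copies steps that have not been carried out yet.

\begin{exam}
\label{ex:cycle}
Let $N = \{g(y) \eq b,\ h(b) \eq c\}$, let $\theta = \{x \mapsto c\}$, and let
\[ G \ =\ x \noteq h(g(x)) \lor f(x,x,x) \noteq f(c,c,c). \]
This goal is reduced. Verifying $\theta$ takes two steps, $g(c) \to b$ and $h(b) \to c$. We cannot begin with the second one, since $h(g(x))$ and $h(b)$ do not top-unify. With full decomposition, the first one yields
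\[ x \noteq h(b) \lor x \noteq y \lor f(x,x,x) \noteq f(c,c,c). \]
The first literal has become eliminable, and we are forced to continue with
\[ G' \ =\ f(h(b),h(b),h(b)) \noteq f(c,c,c), \]
which requires three steps.
\end{exam}

Waldmann's observation~\cite{Waldmann2024} is that elimination only produces copies of terms that were already present. It does no harm to a measure that counts the steps in identical subterms once. To decrease such a measure, he rewrites all copies in a single inference. Our calculus cannot do that. It treats the copies one at a time, each with a fresh variant of the axiom, so that identical superterms can become different.

We therefore count \emph{all} pending steps, and add one further entry for each literal $x \noteq t$ with $x \in \vars(t)$. This entry consists of the steps on a path from the top of $t$ to $x$, and it pays for the copies that arise when the literal becomes eliminable. Waldmann's observation then bounds the entries of the new literals: two copies of the same subterm never lie on one path, so along a path every step is counted once.

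A second difference is that the axioms are not saturated. A rewrite step need not be an instance of an axiom, so it has to carry its own proof.

The lemmas in this section are stated for arbitrary clauses, since we need them again in Sect.~\ref{sect:nonhorn}. They have a parameter $J$, which is empty in the Horn case.

\subsection{Labeled Closures}

\subsubsection{Labels and Values.}

A \emph{label} $\rho\colon u \to v$ is an object with an associated rule $u \to v$. We will use two kinds of labels, namely rules themselves and the justifications of Def.~\ref{dfn:just}. In a \emph{labeled term}, each non-variable position carries at most one label. Substitutions may map variables to labeled terms. They copy labels along with these terms and never change the labels themselves. When a labeled term or clause occurs in a derivation or in a semantic statement, its labels are ignored.

\begin{dfn}
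Let $\theta$ be a ground substitution. The \emph{value} of a labeled term under $\theta$ is given by
\[\begin{array}{r@{\ }c@{\ }l}
\val{x} &=& x\theta, \\[2pt]
\val{f(s_1,\dots,s_n)} &=& f(\val{s_1},\dots,\val{s_n}), \\[2pt]
\val{f^\rho(s_1,\dots,s_n)} &=& v \quad\text{if } \rho\colon f(\val{s_1},\dots,\val{s_n}) \to v,
\end{array}\]
and is undefined otherwise. A \emph{labeled closure} $(C\cdot\theta)$ consists of a clause $C$ built from labeled terms and a ground substitution $\theta$ such that all values are defined and the two sides of each negative literal have the same value.

The \emph{residue} $\res(C\cdot\theta)$ is the ground clause that contains $\val{s} \eq \val{t}$ for each positive literal $s \eq t$ of $C$. A \emph{head} is a positive literal with an orientation $l \eq r$ such that the top of $l$ is unlabeled; its rule is $\val{l} \to \val{r}$. The multiset of the labels at the positions of $C$ is denoted by $\lab(C)$.
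\end{dfn}

Replacing a subterm by one with the same value preserves the values of all superterms. In particular, values are preserved by every substitution $\sigma$ with $\val{x\sigma} = x\theta$ for all $x$. We call such a substitution \emph{faithful}. Note also that $\val{s|_q} = \val{s}|_q$ if no proper prefix of $q$ is labeled in $s$.

\begin{lem}
\label{lem:sound}
Let $\A$ be an interpretation. If the rules of all labels of $s$ are true in $\A$ as equations, then $\A \models s\theta \eq \val{s}$. If the rules of all labels of $(C\cdot\theta)$ are true in $\A$ and $\A \models C$, then $\A \models \res(C\cdot\theta)$.
\end{lem}

\begin{proof}
The first claim follows by induction on $s$. It implies that the negative literals of $C\theta$ are false in $\A$. So some positive literal of $C\theta$ is true, and so is the corresponding literal of the residue.
\qed
\end{proof}

\begin{lem}
\label{lem:top}
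Let $s$ and $t$ be labeled terms with the same value. If neither has a label at a position in $\fpos(s) \cap \fpos(t)$, then they top-unify, and the two sides of each literal of $\dec(s,t)$ have the same value.
\end{lem}

\begin{proof}
Let $q$ be a position of both terms. Its proper prefixes lie in $\fpos(s) \cap \fpos(t)$, so $\val{s|_q} = \val{s}|_q = \val{t}|_q = \val{t|_q}$. If $q$ itself lies in this set, the top symbol of this value is the top symbol of both $s|_q$ and $t|_q$. Hence the terms top-unify. Every literal of $\dec(s,t)$ has the form $s|_q \noteq t|_q$, which proves the second claim.
\qed
\end{proof}

\subsubsection{Constructing a Candidate Interpretation.}

Labeled closures are supplied by the following construction. As in (Waldmann~\cite{Waldmann2024}), it proceeds by induction over terms rather than clauses. As in (Bofill et al.~\cite{BofillGodoyNieuwenhuisRubio1999}), it admits only rules with irreducible right-hand sides.

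\begin{lem}
\label{lem:model}
For every set $I$ of rules there is an interpretation $\A_I$, whose elements are ground terms, with the following properties.
\begin{enumerate}
\item[(1)] Every ground term rewrites with $I$ to the element that it denotes.
\item[(2)] If a clause $C$ is false in $\A_I$ under an assignment $\theta$, then $C$ can be labeled with rules from $I$ in such a way that $(C\cdot\theta)$ is a labeled closure and every positive literal, suitably oriented, is a head whose rule is not in $I$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a well-ordering $>$ on ground terms in which every term is larger than its proper subterms. We define $E_s$ and $R_s = \bigcup_{t < s} E_t$ by induction. Suppose that the proper subterms of $s$ are $R_s$-irreducible and that there is an $R_s$-irreducible $v < s$ with $(s \to v) \in I$. Then $E_s = \{s \to v\}$ for the smallest such $v$. Otherwise $E_s = \emptyset$. Let $R_* = \bigcup_s E_s$. A term smaller than $s$ is $R_s$-irreducible if and only if it is $R_*$-irreducible.

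The elements of $\A_I$ are the $R_*$-irreducible terms; the smallest ground term is one of them. A symbol $f$ maps $v_1,\dots,v_n$ to $f(v_1,\dots,v_n)$ if this term is irreducible, and otherwise to the right-hand side of its unique rule in $R_*$. Property (1) follows from $R_* \subseteq I$.

For (2), evaluate the terms of $C$ bottom-up under $\theta$, and label each position with the rule of $R_*$ used there, if any. The value of each labeled term is then the element that it denotes. As $C$ is false, we obtain a labeled closure, and each positive literal can be written as $l \eq r$ with $\val{l} > \val{r}$. Let $v = \val{l}$ and $w = \val{r}$. Remove the label at the top of $l$, if there is one, and let $u$ be the new value of $l$. Either $u = v$ and $E_u = \emptyset$, or $E_u = \{u \to v\}$. In both cases $w$ and the proper subterms of $u$ are irreducible, and $w < v \leq u$. By the definition of $E_u$, this implies $(u \to w) \notin I$.
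\qed
\end{proof}

\subsubsection{Justifications.}

We now define labels that tell us which inference to perform.

\begin{dfn}
\label{dfn:just}
Let $M$ be a set of clauses and $J$ a set of ground equations. The \emph{$(M,J)$-justifications} are defined inductively. A labeled closure $\rho = (D' \lor l \eq r \cdot \theta)$ with a distinguished head $l \eq r$ is an $(M,J)$-justification if its underlying clause belongs to $M$, all its labels are $(M,J)$-justifications, and $\res(D'\cdot\theta)$ is a $J$-clause. Its rule is $\val{l} \to \val{r}$. Its \emph{size} is
\[ |\rho| \ =\ 1 + \textstyle\sum_{\tau \in \lab(D' \lor l \eq r)} |\tau|. \]
A labeled closure is \emph{$(M,J)$-justified} if all its labels are $(M,J)$-justifications.
\end{dfn}

Each justification has its own substitution. We omit $(M,J)$ when it is clear from the context.

Labels inside $l$ can prevent top unification. We will remove them by running part of their proofs backwards on the other term, a device related to the proof transformations in~\cite{DoughertyJohann1992,SocherAmbrosius1993}. To state this uniformly, we regard the absence of a label as an \emph{empty label} $w \to w$ of size $0$. Empty labels are not justifications and are not counted in $\lab(C)$.

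\begin{lem}
\label{lem:split}
For every justification $\tau\colon u \to v$ there are a ground term $w$, a justification or empty label $\tau'\colon u \to w$, and a justification $\tau''\colon v \to w$ such that $|\tau'| + |\tau''| = |\tau|$.
\end{lem}

\begin{proof}
We use induction on $|\tau|$. Let $l \eq r$ be the head of $\tau$. If the top of $r$ is unlabeled, let $w = u$, let $\tau'$ be empty, and obtain $\tau''$ from $\tau$ by reversing the orientation of the head. Otherwise the top of $r$ has a label $\pi\colon u_1 \to v$, and induction yields $\pi'\colon u_1 \to w$ and $\pi''\colon v \to w$. Obtain $\tau'$ from $\tau$ by replacing this occurrence of $\pi$ by $\pi'$, and let $\tau'' = \pi''$.
\qed
\end{proof}

\subsection{The Closure Ordering}

Fix $M$ and $J$, and let $\succ$ be a well-ordering on justifications such that $|\rho| > |\tau|$ implies $\rho \succ \tau$. Every justification is then larger than its own labels. Until the end of Sect.~\ref{sect:horn}, labels are justifications unless stated otherwise.

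\begin{dfn}
Let $L$ be a labeled negative literal that is not eliminable. If neither side of $L$ is a variable, we set $\cyc(L) = \emptyset$. Otherwise $L = x \noteq t$ with $x \in \vars(t)$. Each path from the top of $t$ to an occurrence of $x$ then carries a multiset of labels, and $\cyc(L)$ is the $\succ_\mul$-smallest of these multisets.

The \emph{normalization multiset} of a reduced labeled clause $C$ is
\[ \nm(C) \ =\ \{\, (\{\rho\},0) \mid \rho \in \lab(C) \,\} \ \cup\ \{\, (\cyc(L),1) \mid L \in C \text{ negative} \,\}, \]
where multiplicities are retained. We order pairs lexicographically, using $\succ_\mul$ in the first component and $1 > 0$ in the second. We write $C \ngt C'$ if $\nm(C)$ is larger than $\nm(C')$ in the multiset extension of this ordering.
\end{dfn}

The ordering $\ngt$ is well-founded, since it is built from well-founded orderings by lexicographic and multiset extension.

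\begin{exam}
In Example~\ref{ex:cycle}, let $\rho\colon g(c) \to b$ and $\tau\colon h(b) \to c$ be the justifications given by the two axioms. The first literal of $G$ is labeled as $x \noteq h^\tau(g^\rho(x))$, and
\[\begin{array}{r@{\ }c@{\ }l}
\nm(G) &=& \{(\{\tau,\rho\},1),\ (\{\tau\},0),\ (\{\rho\},0),\ (\emptyset,1)\}, \\[2pt]
\nm(G') &=& \{(\{\tau\},0),\ (\{\tau\},0),\ (\{\tau\},0),\ (\emptyset,1)\}.
\end{array}\]
The pair $(\{\tau,\rho\},1)$ outweighs any number of copies of $(\{\tau\},0)$, so $G \ngt G'$.
\end{exam}

\begin{lem}
\label{lem:stable}
Let $L$ be a negative literal that is not eliminable, and let $\sigma$ map variables to labeled terms. Then $L\sigma$ is not eliminable and $\cyc(L\sigma) \preceq_\mul \cyc(L)$.
\end{lem}

\begin{proof}
This is clear if neither side of $L\sigma$ is a variable. Otherwise $L = x \noteq t$ with $x \in \vars(t)$. As $x\sigma$ is a subterm of $t\sigma$, it must be a variable $y$. Every path to $x$ in $t$ is a path to $y$ in $t\sigma$ with the same labels.
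\qed
\end{proof}

The next lemma is the place where copies are counted once.

\begin{lem}
\label{lem:elim}
Let $(C_1 \lor C_2 \cdot \theta)$ be a justified closure in which $C_1$ is reduced. Suppose that a sequence of elimination steps turns $C_1 \lor C_2$ into a reduced clause $C_3$. Then the substitutions of these steps are faithful, and $(C_3\cdot\theta)$ is a justified closure with the same residue. Moreover, $\nm(C_3)$ is smaller than or equal to $\nm(C_1) \cup X$ for a multiset $X$ whose elements are smaller than or equal to $(\lab(C_2),1)$.
\end{lem}

\begin{proof}
If $y \noteq t$ is a literal of a labeled closure, then $\val{t} = y\theta$. So every step is faithful, and the claims about the closure and its residue follow.

By Lemma~\ref{lem:stable}, no literal that stems from $C_1$ is ever eliminated. At each stage the clause therefore has the form $C_1\sigma \lor C_2'\sigma$, where $C_2' \subseteq C_2$ and $\sigma$ is the composition of the substitutions applied so far. Call a term \emph{marked} if its top is labeled. We claim:
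\begin{itemize}
\item[$(*)$] Every marked subterm of $C_2\sigma$ or of a term $x\sigma$ has the form $a\sigma$ for a marked subterm $a$ of $C_2$.
\end{itemize}
This holds initially. Suppose that the next step applies $\eta = \{y \mapsto t\}$. Then $t$ is a subterm of $C_2\sigma$, and $t\eta = t$ because $y \notin \vars(t)$. For any term $s$, every marked subterm of $s\eta$ is thus of the form $b\eta$, where $b$ is a marked subterm of $s$ or of $t$. If $s$ occurs in $C_2\sigma$ or equals some $x\sigma$, then $b = a\sigma$ by induction, and $b\eta = a\sigma\eta$. This proves $(*)$.

Now consider the final stage. By $(*)$, all labels in $\sigma$ and in $C_2\sigma$ belong to $\lab(C_2)$. The marked subterms along a path in $C_2\sigma$ have pairwise different sizes, so by $(*)$ they are instances of pairwise different marked subterms of $C_2$. Hence the labels on any path in $C_2\sigma$ form a \emph{submultiset} of $\lab(C_2)$.

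Let $X$ consist of $\nm(C_2'\sigma)$ and of one pair $(\{\tau\},0)$ for each label occurrence $\tau$ that $\sigma$ introduces into $C_1$. We have just seen that no element of $X$ exceeds $(\lab(C_2),1)$. The remaining elements of $\nm(C_3)$ correspond one-to-one to those of $\nm(C_1)$, and by Lemma~\ref{lem:stable} none of them has increased.
\qed
\end{proof}

\subsection{Removing the Labels}

We show next that progress can be made in any literal, regardless of the order in which variables are eliminated afterwards.

\begin{lem}
\label{lem:progress}
Let $(C\cdot\theta)$ be a reduced $(M,J)$-justified closure, and let $L$ be a literal of $C$ that is negative or contains a label. Then we can either relabel $L$, or apply \textsc{Equality Resolution} to $L$, or paramodulate from a fresh variant of a clause in $M$ into $L$, with the following effect.

Whenever elimination steps turn the result into a reduced clause $C'$, we obtain an $(M,J)$-justified closure $(C'\cdot\theta')$ such that $C \ngt C'$, $\theta'$ extends $\theta$, and $\res(C'\cdot\theta') = \res(C\cdot\theta) \lor K$ for a $J$-clause $K$. All substitutions applied on the way are faithful.
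\end{lem}

\begin{proof}
Let $C = C_0 \lor L$.

Case 1: $L$ contains no label. Then $L = s \noteq t$ with $s\theta = t\theta$. \textsc{Equality Resolution} yields $C_0\sigma$, where $\sigma$ is unlabeled and $\sigma\theta = \theta$, so $\sigma$ is faithful. The pair $(\cyc(L),1)$ disappears. By Lemma~\ref{lem:stable}, $C_0\sigma$ is reduced and no other pair increases.

Case 2: $L$ is negative and both sides have the same label at the top. We remove these two occurrences. Both sides then have the left-hand side of the label's rule as their value, and $\nm(C)$ loses two elements.

In the remaining cases we choose a labeled position $p$ in $L$ that has no label below it. If $L$ has the form $x \noteq t$, we first fix a path $P$ to $x$ that carries $\cyc(L)$. We can choose $p$ so that one of the following holds:
\begin{enumerate}
\item[(a)] $L$ is positive.
\item[(b)] $L$ is negative, neither side is a variable, and $p$ is not the top of a side.
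\item[(c)] $L$ is negative, neither side is a variable, all labels are at the tops of the sides, and $p$ carries the largest one.
\item[(d)] $L = x \noteq t$ and $p$ is not on $P$.
\item[(e)] $L = x \noteq t$ and all labels of $L$ are on $P$.
\end{enumerate}
Let $\rho$ be the label at $p$, and let $u$ be the subterm at $p$ without this label. So $u$ is an unlabeled non-variable term. We rename the clause of $\rho$ with fresh variables and extend $\theta$ to $\theta'$ so that we can write $\rho = (D' \lor l \eq r \cdot \theta')$. Then $\val{l} = u\theta$, and the value at $p$ is $\val{r}$.

Case 3: $l$ has a label at a position in $\fpos(u)$. Let $q$ be a topmost such position and $\tau$ its label. Since $l \eq r$ is a head, $q \neq \epsilon$. No proper prefix of $q$ is labeled in $l$, so the rule of $\tau$ has the right-hand side $\val{l}|_q = (u|_q)\theta$. Take $w$, $\tau'$, and $\tau''$ from Lemma~\ref{lem:split}. Replacing $\tau$ by $\tau'$ at $q$ turns $\rho$ into a justification
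\[ \rho'\colon (u\theta)[w]_q \to \val{r}. \]
We relabel $L$ by putting $\tau''$ at position $q$ of $u$ and replacing $\rho$ by $\rho'$ at $p$. The value at $p$ is still defined and equal to $\val{r}$. We have $|\rho'| = |\rho| - |\tau''| < |\rho|$ and $|\tau''| \leq |\tau| < |\rho|$. So $(\{\rho\},0)$ is replaced by two smaller pairs. The multiset of labels decreases on every path through $p$ and is unchanged on all other paths, so no other pair increases.

Case 4: $l$ has no label at a position in $\fpos(u)$. By Lemma~\ref{lem:top} there is a \textsc{Relaxed Paramodulation} inference at $p$, and its conclusion forms a justified closure
\[ (C_0 \lor L[r]_p \lor F \cdot \theta'), \qquad\text{where } F = D' \lor \dec(u,l). \]
Its residue is $\res(C\cdot\theta) \lor \res(D'\cdot\theta')$, and the second part is a $J$-clause. Since $u$ is unlabeled, every label in $F$ or $r$ is a label of $\rho$ and hence smaller than $\rho$. We split the conclusion as $C_1 \lor C_2$ and apply Lemma~\ref{lem:elim}. Only $C \ngt C'$ remains to be checked.

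Case 4.1: (a), (b), or (d) holds. Let $C_1 = C_0 \lor L[r]_p$ and $C_2 = F$. In (b), neither side of $L[r]_p$ is a variable, and in (d), the path $P$ is untouched. So $C_1$ is reduced, and $\cyc(L[r]_p) \preceq_\mul \cyc(L)$ if $L$ is negative. In passing from $\nm(C)$ to $\nm(C_1) \cup X$, we remove $(\{\rho\},0)$, increase no pair, and add $X$ and the pairs for the labels of $r$. As $\lab(C_2) \prec_\mul \{\rho\}$, all added pairs are smaller than the removed one.

Case 4.2: (c) holds. Let $C_1 = C_0$ and $C_2 = L[r]_p \lor F$. If $L$ has a second label, it is strictly smaller than $\rho$, because Case~2 does not apply. So again $\lab(C_2) \prec_\mul \{\rho\}$. Every element of $X$ is therefore smaller than the element $(\{\rho\},0)$ of $\nm(L)$, and $\nm(C_0) \cup X$ is smaller than $\nm(C) = \nm(C_0) \cup \nm(L)$.

Case 4.3: (e) holds. Let $C_1 = C_0$ and $C_2 = L[r]_p \lor F$. Here $\cyc(L) = \lab(L)$, and $\lab(C_2)$ results from this multiset by replacing one occurrence of $\rho$ by smaller labels. So every element of $X$ is smaller than the element $(\cyc(L),1)$ of $\nm(L)$, and we conclude as in Case~4.2.
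\qed
\end{proof}

\begin{lem}
\label{lem:clear}
Let $\Pi$ be an eager derivation with last clause $C$, let $M \subseteq \av(\Pi)$, and let $C$ be labeled so that $(C\cdot\theta)$ is an $(M,J)$-justified closure. Then $\Pi$ has an eager extension that ends in a positive clause $C'$ with
\[ C'\theta' \ =\ \res(C\cdot\theta) \lor K \]
for some extension $\theta'$ of $\theta$ and some $J$-clause $K$.
\end{lem}

\begin{proof}
We first reduce $C$ as the strategy prescribes; this preserves values. As long as there is a literal that is negative or contains a label, we pick any such literal, apply Lemma~\ref{lem:progress}, and let the strategy choose the subsequent elimination steps. Relabeling adds no step to the derivation. Since $\ngt$ is well-founded, we arrive at a positive clause without labels, and the ground instance of such a clause equals its residue.
\qed
\end{proof}

Now let $H$ be a set of definite clauses and let $G$ be a goal. A substitution $\delta$ is a \emph{solution} of $G$ if $H \models s\delta \eq t\delta$ for every literal $s \noteq t$ of $G$. A derivation over $H$ that starts with $G$ consists of goals only. If it ends in $\bot$, its \emph{answer} is the composition of the substitutions of its elimination steps and \textsc{Equality Resolution} inferences. By induction on the length of the derivation, every answer is a solution.

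A \emph{selection rule} assigns a literal of the last clause to every derivation that ends in a nonempty reduced goal. A derivation \emph{respects} it if each inference acts on the selected literal.

\begin{thm}
\label{thm:horn}
Let $H$ be a set of definite clauses and let $\delta$ be a solution of a goal $G$. For every elimination strategy and every selection rule, there is an eager derivation of $\bot$ from $G$ over $H$ that respects the selection rule and whose answer $\sigma$ is at least as general as $\delta$ modulo $H$. That is, there is a substitution $\gamma$ with $H \models x\sigma\gamma \eq x\delta$ for all $x \in \vars(G)$.
\end{thm}

\begin{proof}
Assume first that $G\delta$ is ground. Let $I$ be the set of rules of $(H,\emptyset)$-justifications. By Lemma~\ref{lem:sound} and induction on their size, all these rules are consequences of $H$.

We claim that $\A_I \models H$. Otherwise, Lemma~\ref{lem:model}(2) yields a labeled closure of a clause in $H$ whose labels are in $I$ and whose only positive literal is a head with a rule outside $I$. Replacing each label by a justification with the same rule gives a justification whose rule is not in $I$, a contradiction.

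Let $\theta$ map each $x \in \vars(G)$ to the element of $\A_I$ denoted by $x\delta$. By Lemma~\ref{lem:model}(1), $H \models x\theta \eq x\delta$. Since $\A_I \models H$, the goal $G$ is false in $\A_I$ under $\theta$. Applying Lemma~\ref{lem:model}(2) and again replacing rules by justifications, we obtain an $(H,\emptyset)$-justified closure $(G\cdot\theta)$ with residue $\bot$. Lemma~\ref{lem:clear} yields an eager derivation of $\bot$. Its proof leaves the choice of the literal free, so we can always take the selected one.

Each substitution $\eta$ applied in this derivation is faithful for the final $\theta'$. By Lemma~\ref{lem:sound}, $H \models y\eta\theta' \eq y\theta'$ for every variable $y$ of the derivation. Composing these substitutions gives $H \models x\sigma\theta' \eq x\theta$, and hence $H \models x\sigma\theta' \eq x\delta$, for all $x \in \vars(G)$.

If $G\delta$ is not ground, we replace its variables by new constants and argue as before. These constants occur neither in $H$ nor in the derivation nor in $\sigma$. Turning them back into variables in $\theta'$ gives $\gamma$.
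\qed
\end{proof}

If $H$ is a set of equations, the theorem says that the answers form a complete set of $H$-unifiers. The transformation systems in~\cite{DoughertyJohann1992,GallierSnyder1989} use decomposition, deletion of trivial equations, and variable elimination in place of \textsc{Equality Resolution}. This makes no difference. These rules compute an idempotent most general unifier of the selected literal whatever the order of eliminations, and by Lemma~\ref{lem:stable} no other literal becomes eliminable in the meantime.

\section{Completeness, Part II: The Non-Horn Case}
\label{sect:nonhorn}

Two new problems arise for arbitrary clauses. First, a clause may have several positive literals. We use one of them and defer the others, as in near-Horn Prolog (Loveland~\cite{Loveland1991}); the set $J$ records the equations that may be deferred. Second, the clause from which we have to start need not be a goal. We must then paramodulate \emph{from} the current clause into an available one. The following lemma shows that top unification does not prevent this.

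\begin{lem}
\label{lem:enter}
Let $\Pi$ be an eager derivation whose last clause has a ground instance $K \lor u \eq v$, where $K$ is a $J$-clause. Let $(C\cdot\theta)$ be a labeled closure with $C \in \av(\Pi)$ in which one position $p$ is labeled with the rule $u \to v$ and all other labels are $(\av(\Pi),J)$-justifications. Then $\Pi$ has an eager extension whose last clause has a ground instance $\res(C\cdot\theta) \lor K'$, where $K'$ is a $J$-clause.
\end{lem}

\begin{proof}
Write the last clause of $\Pi$ as $D' \lor l \eq r$, with $D'\theta_1 = K$, $l\theta_1 = u$, and $r\theta_1 = v$. Let $s$ be the subterm of $C$ at $p$ without its top label, so that $\val{s} = u$. We use induction on the sum of the sizes of the labels in $s$.

Case 1: $s$ has no label at a position in $\fpos(l)$. Take a fresh variant of $C$ and combine $\theta$ and $\theta_1$. By Lemma~\ref{lem:top}, we can paramodulate from $D' \lor l \eq r$ into this variant at $p$, and the conclusion forms a justified closure with residue $\res(C\cdot\theta) \lor K$. Lemma~\ref{lem:clear} yields the required extension.

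Case 2: $s$ has a label at a position in $\fpos(l)$. Let $q$ be a topmost such position and $\tau$ its label. Then $q \neq \epsilon$, and the rule of $\tau$ has the right-hand side $u|_q = (l|_q)\theta_1$. Take $w$, $\tau'$, and $\tau''$ from Lemma~\ref{lem:split}. If we put $\tau''$ at position $q$ of $l$, the last clause of $\Pi$ forms a justified closure with residue $K \lor u[w]_q \eq v$. By Lemma~\ref{lem:clear}, $\Pi$ has an eager extension $\Pi'$ whose last clause has a ground instance $K'' \lor u[w]_q \eq v$ for a $J$-clause $K''$.

In $C$, we replace this occurrence of $\tau$ by $\tau'$ and the rule at $p$ by $u[w]_q \to v$. The result is a labeled closure with the same residue. Since $|\tau'| < |\tau|$ and $\av(\Pi) \subseteq \av(\Pi')$, the induction hypothesis applies to $\Pi'$ and this closure.
\qed
\end{proof}

The rest of the argument is propositional. We treat rules as propositional atoms, which resembles a ground version of Brand's flattening~\cite{Brand1975}.

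\begin{dfn}
A \emph{$J$-sketch} of a clause $C$ is a closure $(C\cdot\theta)$ labeled with rules, in which some positive literals are designated as heads and every other positive literal $s \eq t$ satisfies $(\val{s} \eq \val{t}) \in J$. It represents the propositional clause $\bigwedge B \Rightarrow \bigvee Q$, where $B$ is the set of its labels and $Q$ is the multiset of the rules of its designated heads. Its \emph{excess} is $\max(0,|Q|-1)$.
\end{dfn}

A set of sketches is called satisfiable if the propositional clauses that it represents are. It is \emph{minimally unsatisfiable} if it is unsatisfiable and all its proper subsets are satisfiable. The next proof uses the excess literal technique of Anderson and Bledsoe~\cite{AndersonBledsoe1970}.

\begin{lem}
\label{lem:excess}
Let $\Pi$ be an eager derivation, and let $\Sigma$ be a finite, minimally unsatisfiable set of $J$-sketches of clauses in $\av(\Pi)$. If $\Sigma$ contains a sketch of the last clause of $\Pi$, then $\Pi$ has an eager extension whose last clause has a $J$-clause as a ground instance.
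\end{lem}

\begin{proof}
We use induction on the total excess of $\Sigma$, for all $\Pi$ and $J$ simultaneously.

Case 1: The total excess is $0$. Then $\Sigma$ represents an unsatisfiable set of propositional Horn clauses. Forward chaining yields distinct members $\alpha_1,\dots,\alpha_n$ of $\Sigma$ such that $\alpha_n$ has no designated head, each $\alpha_i$ with $i < n$ has one designated head with rule $e_i$, and the labels of each $\alpha_i$ are among $e_1,\dots,e_{i-1}$. The members of any such sequence form an unsatisfiable set. By minimality, the sequence contains all of $\Sigma$. Moreover, each $e_i$ is a label of some $\alpha_j$ with $j > i$, since otherwise $\alpha_i$ could be left out.

By induction on $i$, we replace the labels of $\alpha_i$ by $(\av(\Pi),J)$-justifications with the same rules. This gives a justified closure $\hat\alpha_i$, which for $i < n$ is itself a justification with rule $e_i$.

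Let us say that a derivation \emph{reaches} $i$ if its last clause has a ground instance $\res(\hat\alpha_i) \lor K$ for a $J$-clause $K$. The last clause of $\Pi$ underlies some $\hat\alpha_i$, so by Lemma~\ref{lem:clear} an eager extension of $\Pi$ reaches this $i$.

Suppose that an eager extension reaches $i < n$, and let $e_i = (u \to v)$. Then $\res(\hat\alpha_i)$ consists of $u \eq v$ and a $J$-clause. Choose $j > i$ such that $e_i$ is a label of $\alpha_j$, and restore one occurrence of this rule in $\hat\alpha_j$. By Lemma~\ref{lem:enter}, a further eager extension reaches $j$. Eventually we reach $n$, and $\res(\hat\alpha_n)$ is a $J$-clause.

Case 2: Some $\alpha \in \Sigma$ has at least two designated heads. Partition them into two nonempty parts, with rule multisets $Q_1$ and $Q_2$. For $k \in \{1,2\}$, let $\alpha_k$ be obtained from $\alpha$ by designating only the heads in the $k$-th part. This is a $J_k$-sketch, where
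\[ J_k \ =\ J \cup \{\, u \eq v \mid (u \to v) \in Q_{3-k} \,\}. \]
Every $J$-sketch is a $J_k$-sketch as well. Since $\alpha_k$ propositionally implies $\alpha$, the set $(\Sigma \setminus \{\alpha\}) \cup \{\alpha_k\}$ has a minimally unsatisfiable subset $\Sigma_k$. It contains $\alpha_k$ because $\Sigma \setminus \{\alpha\}$ is satisfiable, and its total excess is smaller than that of $\Sigma$.

Every model of $\alpha$ satisfies $\alpha_1$ or $\alpha_2$. Therefore
\[ (\Sigma_1 \setminus \{\alpha_1\}) \cup (\Sigma_2 \setminus \{\alpha_2\}) \cup \{\alpha\} \]
is unsatisfiable, and by minimality it equals $\Sigma$. As $\alpha$, $\alpha_1$, and $\alpha_2$ are sketches of the same clause, one of the sets $\Sigma_k$, say $\Sigma_1$, contains a sketch of the last clause of $\Pi$. By induction, $\Pi$ has an eager extension with a last clause $D$ such that $D\theta$ is a $J_1$-clause for some $\theta$.

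The clause $D$ is positive and hence reduced. As long as two of its literals have the same $\theta$-instance, we apply \textsc{Factoring} to them; this merely removes a duplicate from the $\theta$-instance. We obtain an eager derivation $\Pi'$ with a last clause $D'$ such that $D'\theta$ is a $J_1$-clause without duplicates. Each literal of $D'\theta$ that is not in $J$ can be oriented into a rule of $Q_2$, and different literals give different rules. Designating the corresponding literals of $D'$ as heads turns the unlabeled closure $(D'\cdot\theta)$ into a $J$-sketch $\beta$ whose head rules form a submultiset of $Q_2$.

So $\beta$ propositionally implies $\alpha$ and has a smaller excess. The set $(\Sigma \setminus \{\alpha\}) \cup \{\beta\}$ has a minimally unsatisfiable subset, which must contain $\beta$. Since $D' \in \av(\Pi')$, the induction hypothesis applies to $\Pi'$, $J$, and this subset.
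\qed
\end{proof}

\begin{thm}
\label{thm:general}
Let $T$ and $S$ be sets of clauses such that $T$ is satisfiable and $T \cup S$ is unsatisfiable. For every elimination strategy, there is an eager derivation over $T \cup S$ that starts with a clause in $S$ and ends in $\bot$.
\end{thm}

\begin{proof}
Let $I$ be any set of rules, regarded as a propositional interpretation. Some clause of $T \cup S$ is false in $\A_I$ under some assignment, and Lemma~\ref{lem:model}(2) yields an $\emptyset$-sketch of it that is false in $I$. So the set of all $\emptyset$-sketches of clauses in $T \cup S$ is unsatisfiable. By compactness, it has a finite, minimally unsatisfiable subset $\Sigma$.

Let $\A$ be a model of $T$. By Lemma~\ref{lem:sound}, the set of rules that are true in $\A$ satisfies all $\emptyset$-sketches of clauses in $T$. Hence $\Sigma$ contains a sketch of a clause $C \in S$. We apply Lemma~\ref{lem:excess} with $J = \emptyset$ to the derivation that consists of $C$ alone. The last clause of the resulting derivation has the instance $\bot$, so it is $\bot$.
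\qed
\end{proof}

\section{Discussion}
\label{sect:disc}

We have shown that relaxed paramodulation stays complete if every eliminable literal is removed immediately, in an order over which the completeness proof has no control. This holds for unification modulo arbitrary Horn theories and for linear set-of-support refutations of arbitrary clause sets. No paramodulation into variables, imitation rule, or functional reflexivity axiom is needed, and the calculus does not have to rewrite several copies of a subterm at once. Sharing enters only in the proof of Lemma~\ref{lem:elim}, where it limits the labels that can appear on a single path.

Some refinements are not covered. In the non-Horn case, the construction determines which positive literal is used next, so we do not obtain independence of the selection rule. We have not examined subsumption, tautology deletion, or Socher-Ambrosius's further restriction of paramodulation~\cite{SocherAmbrosius1993}. Finally, Lemmas~\ref{lem:model} and~\ref{lem:split} use axioms in both directions. Our results therefore do not carry over directly to oriented calculi such as lazy narrowing, and they do not address the questions about superposition that are raised in~\cite{Waldmann2024}.

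\end{document}
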